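\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Attainable $b$ quark asymmetry on the Z resonance\\[1ex]
in SO(5)$\times$U(1) gauge-Higgs unification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive an upper bound on the tree-level $Zb_R\bar b_R$ coupling, and hence a lower bound on the forward-backward asymmetry $A_{FB}^b$, in $SO(5)\times U(1)$ gauge-Higgs unification. It holds for any Wilson line phase $\theta_H$, warp factor, bulk masses and fermion representations. At small $\theta_H$ we obtain its optimal form for every representation. For $\sin\theta_H\le0.1$ on the Randall-Sundrum orbifold with warp factor up to $10^{15}$, multiplets smaller than the ${\bf 14}$ can give the measured central value only if a quark of charge $-4/3$ is lighter than 2 TeV. One ${\bf 14}$ gives the central values of both $A_{FB}^b$ and $R_b$ with this quark at 2.65 TeV, and leaves the lepton asymmetries unchanged.
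\end{abstract}

\section{Introduction}

With the Higgs boson found, the standard model has no adjustable parameter left in its predictions for the $Z$ resonance. These predictions agree well with experiment. The model does not, however, explain why the weak scale is stable against quantum corrections.

In gauge-Higgs unification the Higgs field is a component of a higher-dimensional gauge field~\cite{FM}. A Wilson line phase $\theta_H$ breaks the electroweak symmetry~\cite{Hosotani}, and gauge invariance protects the Higgs mass~\cite{HIL}. Realistic models use the group $SO(5)\times U(1)$ in the Randall-Sundrum (RS) spacetime~\cite{ACP,HOOS,HNU}.

For the model of Ref.~\cite{HNU} at $\theta_H=\pi/2$, Uekusa~\cite{Uekusa} computed the tree-level value $A_{FB}^b=0.09952$. This is close to the present experimental value $0.0996\pm0.0016$, whose $2.3\sigma$ deviation is still the largest in the standard model fit~\cite{Gfitter}. The dependence on the warp factor was studied in Ref.~\cite{HTU}. The observed Higgs boson has since led to models with small $\theta_H$~\cite{FHHOS,GUT}, for which $\theta_H\simeq0.1$ is a current benchmark. Their $Z$ couplings have been evaluated numerically~\cite{Wmass} and at leading order in $\theta_H$~\cite{YP}.

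The asymmetry is the product of an electron factor $A_{LR}^e$ and a quark factor $A_{LR}^b$. The agreement in Ref.~\cite{Uekusa} comes from the first factor. Its value there, $0.1419$, is $4.4\sigma$ below the measured $0.1499\pm0.0018$. To obtain the central value from the second factor instead, the right-handed coupling of the $b$ quark must increase by $\delta g_R\simeq0.017$.

Such a shift can come from mixing with a doublet of hypercharge $-5/6$~\cite{CTW}. Warped and composite realizations were given in Refs.~\cite{ACDP,DMR,DaRold}. The closest to our setting is the two-site $SO(5)$ model of Ref.~\cite{ADD}, which uses a ${\bf 4}$ and a ${\bf 16}$ with free Yukawa couplings. The connection between a positive $\delta g_R$ and quarks of charge $-4/3$ was expressed as a sum rule in Ref.~\cite{GuWang}. In five dimensions the Yukawa couplings are gauge couplings, so the shift should have a maximum. To our knowledge this maximum has not been determined.

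In this paper we show that, with orbifold conditions at the TeV brane,
\begin{equation}
\delta g_R\le\frac{\sin^2\theta_H}{8}\,
\max\left\{0,\ 2r+\frac{(p+r)(p-r+1)}{\sinh^2(\pi M/m_{\rm KK})}\right\},
\label{intro}
\end{equation}
up to terms suppressed by the $b$ and $Z$ masses. Here $M$ is the physical mass of the lightest quark of charge $-4/3$, and $m_{\rm KK}$ is the Kaluza-Klein scale. The maximum runs over the bulk multiplets, with highest weight $(p,q)$ and $U(1)$ charge $-\frac13-r$. No expansion in $\theta_H$ is made. At order $\theta_H^2$ we find the best possible coefficient for each representation, and a configuration that attains it whenever $\pi M/m_{\rm KK}\le1.19$. A weaker bound covers masses on the TeV brane.

We then show that neither the model of Ref.~\cite{HNU} nor that of Ref.~\cite{GUT} can reproduce both the asymmetry and the width of the $b$ channel through the $b$ couplings, for any masses. We add one multiplet to the first model and reproduce both. All results are at tree level in the new physics, with $\theta_H$ as an input.

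Section~\ref{sec:model} defines the class of models. The bound is derived in Section~\ref{sec:z} and applied to the asymmetry in Section~\ref{sec:afb}. Section~\ref{sec:other} treats the decay width and oblique corrections, and Section~\ref{sec:sum} concludes. Mode functions and the left-handed coupling are worked out in the appendices.

\section{Model\label{sec:model}}

We use a conformal coordinate,
\begin{equation}
ds^2=a(w)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+dw^2\right),\qquad
0\le w\le\ell,\qquad m_{\rm KK}=\pi/\ell ,
\end{equation}
where $a$ is any positive non-increasing function. The Planck brane is at $w=0$ and the TeV brane at $w=\ell$. The RS spacetime has $a=1/z$ with $z=1+kw\le z_L=e^{kL}$. In that case~\cite{Uekusa}
\begin{equation}
m_W\simeq\frac{|\sin\theta_H|}{\ell\sqrt{kL}} .
\label{mw}
\end{equation}

The gauge sector is that of Ref.~\cite{HNU}. The bulk group $SO(5)\times U(1)_X$ is broken to $SO(4)\times U(1)_X$ at $w=\ell$ and to $SU(2)_L\times U(1)_Y$ at $w=0$. In the vector representation, with basis $e_1,\dots,e_5$, the generators are $T^{ij}=-i(e_ie_j^t-e_je_i^t)$. We write $J^a=T^{a_L}+T^{a_R}$, so that $J^3=T^{12}$. The electric charge is $Q=J^3+Q_X$.

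We work in the twisted gauge, where the background field vanishes and the conditions at $w=0$ are rotated by $\Omega=\exp(i\theta_HT^{45})$. The $SU(2)_L$ preserved by the Planck brane is then generated by
\begin{gather}
T^a_{\theta_H}=\Omega T^{a_L}\Omega^{-1}=H^a+K^a,\nonumber\\
H^a=\cos^2\frac{\theta_H}{2}\,T^{a_L}+\sin^2\frac{\theta_H}{2}\,T^{a_R},\qquad
K^a=-\frac12\sin\theta_H\,T^{a5}.
\label{HK}
\end{gather}
On fermions localized at the Planck brane we set $H^a=T^{a_L}$ and $K^a=0$.

The bulk quarks form any finite set of irreducible multiplets. The multiplet with highest weight $(p,q)$ has Casimir $\sum_{i<j}(T^{ij})^2=p(p+3)+q(q+1)$. It contains once each $SU(2)_L\times SU(2)_R$ representation $(j_L,j_R)$ with
\begin{equation}
p\ge j_L+j_R\ge q\ge|j_L-j_R| ,\qquad p-j_L-j_R\in\mathbb Z .
\label{branch}
\end{equation}
Its states of charge $-1/3$ have $J^3=r\equiv-\frac13-Q_X$.

Each multiplet has an arbitrary real bulk mass $m_B(w)$. A kink mass in the RS spacetime corresponds to $m_B=ck/z$. The rescaled wave functions of a quark of mass $m$ obey
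\begin{equation}
(-\partial_w+m_B)\psi_R=m\psi_L,\qquad(\partial_w+m_B)\psi_L=m\psi_R .
\label{dirac}
\end{equation}
The orbifold parity $\pm(-1)^{2j_L}$ splits a multiplet into even and odd subspaces $V_e$ and $V_o$. The conditions at the TeV brane are
\begin{equation}
\psi_R(\ell)\in V_e,\qquad\psi_L(\ell)\in V_o .
\label{ir}
\end{equation}
The $H^a$ preserve these subspaces and the $K^a$ exchange them.

On the Planck brane we allow any fermions and mass terms that respect $SU(2)_L\times U(1)_Y$, including generation mixing. For example, a right-handed brane fermion $\chi$ coupled to one bulk component imposes on that component
\begin{equation}
\psi_R(0)=\sqrt\kappa\,\chi,\qquad m\chi=\sqrt\kappa\,\psi_L(0).
\label{brane}
\end{equation}
Here $\kappa=\mu^2/2$ in terms of the brane mass $\mu$ of Ref.~\cite{HNU}. For a left-handed brane fermion the chiralities are exchanged, with a relative sign.

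From now on $\psi_{L,R}$ include the brane components, with norm $\|\psi\|^2=\int dw\,|\psi|^2+\sum|\chi|^2$. Equation~(\ref{dirac}) and the brane equations together read ${\cal M}\psi_R=m\psi_L$ and ${\cal M}^\dagger\psi_L=m\psi_R$. Mass eigenstates have $\|\psi_L\|=\|\psi_R\|=1$.

We assume that at $\theta_H=0$ the only massless quarks are those of the standard model, and call the lowest nonzero mass $M_0$. At the actual value of $\theta_H$, let $M$ be the lowest mass at charge $-4/3$. We define
\begin{equation}
x=M\ell,\qquad\epsilon=\frac{m_b}{\min(M,M_0)},\qquad
\Delta=\epsilon|\sin\theta_H|\coth x+\epsilon^2+(m_Z\ell)^2 .
\end{equation}
The constants implied by the symbol ${\cal O}$ in our error estimates depend only on the field content. In the examples below $\Delta\simeq6\times10^{-4}$.

\section{Z boson couplings of the $b$ quark\label{sec:z}}

The $Z$ boson is described by two functions $N(w)$ and $D(w)$, with $N(0)=D(0)=1$ and $N'(\ell)=D(\ell)=0$. Appendix~\ref{app:z} shows that
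\begin{equation}
0\le D\le1\le N\le1+{\cal O}(m_Z^2\ell^2).
\label{ND}
\end{equation}
Apart from a factor common to all fermions, the couplings are
\begin{equation}
g_{L,R}=\big\langle\psi_{L,R}\big|\,N(H^3-Q\sin^2\theta_W)+DK^3\,\big|\psi_{L,R}\big\rangle .
\label{g}
\end{equation}
For the $b$ quark we write $g_L=-\frac12+\frac13\sin^2\theta_W+\delta g_L$ and $g_R=\frac13\sin^2\theta_W+\delta g_R$.

\subsection{Sign of the shift}

The isospin part of Eq.~(\ref{g}) is a combination with non-negative coefficients,
\begin{equation}
NH^3+DK^3=\frac{N+D}{2}\,T^3_{\theta_H}+\frac{N-D}{2}\,T^3_{-\theta_H}.
\label{convex}
\end{equation}
For any $SU(2)$, with $T^\pm=T^1\pm iT^2$, one has $2v^\dagger T^3v=|T^-v|^2-|T^+v|^2$. In a multiplet without charge $-4/3$, both $T^-_{\theta_H}$ and $T^-_{-\theta_H}$ annihilate the states of charge $-1/3$. The matrix (\ref{convex}) is therefore non-positive on these states. This argument does not use the fermion equations of motion.

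\subsection{A trial state of charge $-4/3$}

Let $f(w)$ satisfy $0\le f\le1$, $f(0)=1$ and $f(\ell)=0$, and put
\begin{equation}
W^\pm=H^\pm+fK^\pm .
\end{equation}
The matrices $T^{15},T^{25},J^3$ generate an $SU(2)$, as do the $T^a_{\theta_H}$. It follows that
\begin{gather}
[K^+,K^-]=\tfrac12\sin^2\theta_H\,J^3,\qquad
[H^+,H^-]=2H^3-\tfrac12\sin^2\theta_H\,J^3,\nonumber\\
[H^+,K^-]+[K^+,H^-]=2K^3 .
\label{comm}
\end{gather}
Combining these relations gives
\begin{equation}
H^3+DK^3=\tfrac12[W^+,W^-]+\tfrac14\sin^2\theta_H(1-f^2)J^3+(D-f)K^3 .
\label{identity}
\end{equation}

The function $W^-\psi_R$ has charge $-4/3$ and satisfies both boundary conditions. Indeed, $W^-$ is a generator of the preserved $SU(2)_L$ at $w=0$, and a generator of the preserved $SO(4)$ at $w=\ell$. All generators commute with the bulk masses, so
\begin{equation}
{\cal M}W^-\psi_R=m_bW^-\psi_L-f'K^-\psi_R .
\end{equation}
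The lowest eigenvalue of ${\cal M}^\dagger{\cal M}$ at this charge is $M^2$. Hence
\begin{equation}
\|W^-\psi_R\|\le\frac1M\|f'K^-\psi_R\|+{\cal O}(\epsilon).
\label{gap}
\end{equation}

Both choices of $f$ used below have $|f'|/M={\cal O}(\coth x)$. The expectation value of Eq.~(\ref{identity}) then gives
\begin{align}
\delta g_R\le{}&\frac{1}{2M^2}\|f'K^-\psi_R\|^2-\frac12\|W^+\psi_R\|^2\nonumber\\
&+\int dw\,\psi_R^\dagger\left[\tfrac14\sin^2\theta_H(1-f^2)\,r+(D-f)K^3\right]\psi_R+{\cal O}(\Delta).
\label{master}
\end{align}
Spinors with $Q_X=1/6$ may be omitted from every term on the right. They contain no charge $-4/3$, so they do not enter Eq.~(\ref{gap}), and their contribution to Eq.~(\ref{convex}) is non-positive. We omit them in the next subsection.

\subsection{The upper bound}

We first show that $\psi_R$ is almost even. Consider a multiplet with $V_o\neq0$. By Eq.~(\ref{branch}), only the omitted spinor can have a $V_o$ consisting solely of doublets with hypercharge $1/6$. So $V_o$ contains a vector $v$ with other $SU(2)_L\times U(1)_Y$ quantum numbers.

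At $\theta_H=0$, any left-handed function $h(w)v$ with $h(0)=0$ satisfies the boundary conditions and is orthogonal to all massless quarks. Thus $\|(\partial_w+m_B)h\|\ge M_0\|h\|$. Equivalently, the inverse $G$ of $\partial_w+m_B$ with $h(0)=0$ obeys
\begin{equation}
\|G\|\le1/M_0 .
\label{G}
\end{equation}
The operator $G$ does not depend on $\theta_H$. Its adjoint inverts $-\partial_w+m_B$ on functions vanishing at $w=\ell$. Equations~(\ref{dirac}) and (\ref{ir}) give $\psi_{R,o}=m_bG^\dagger\psi_{L,o}$ for the odd parts. Therefore
\begin{equation}
\|\psi_{R,o}\|\le\epsilon .
\end{equation}

Since $K^3$ reverses the parity, the term containing it in Eq.~(\ref{master}) is ${\cal O}(\Delta)$. Keeping only the odd bulk part of $W^+\psi_R$, and using Eq.~(\ref{comm}), we also find
\begin{equation}
\|W^+\psi_R\|^2\ge\int dw\,f^2\left(|K^-\psi_R|^2-\tfrac12\sin^2\theta_H\,r|\psi_R|^2\right)-{\cal O}(\Delta).
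\end{equation}
A sum over multiplets is understood. Equation~(\ref{master}) becomes
\begin{equation}
\delta g_R\le\int dw\left[\frac12\left(\frac{f'^2}{M^2}-f^2\right)|K^-\psi_R|^2
+\frac r4\sin^2\theta_H|\psi_R|^2\right]+{\cal O}(\Delta).
\label{almost}
\end{equation}

We remove the dependence on the unknown profile by choosing
\begin{equation}
f=\frac{\sinh M(\ell-w)}{\sinh x},\qquad
\frac{f'^2}{M^2}-f^2=\frac1{\sinh^2x}.
\end{equation}
This function is borrowed from Turner's solution for the lightest rod with a tip mass and a prescribed frequency~\cite{Turner}.

The $SU(2)$ generated by $T^{15},T^{25},J^3$ has spins at most $p$. On vectors with $J^3=r$ this gives
\begin{equation}
|K^-v|^2\le\tfrac14\lambda\sin^2\theta_H\,|v|^2,\qquad\lambda=(p+r)(p-r+1).
\label{lambda}
\end{equation}
The total bulk probability is at most one, and we arrive at
\begin{equation}
\delta g_R\le\frac{\sin^2\theta_H}{8}\max\left\{0,\ 2r+\frac{\lambda}{\sinh^2x}\right\}+{\cal O}(\Delta).
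\label{bound}
\end{equation}
The maximum is over the multiplets that contain charge $-1/3$. This proves Eq.~(\ref{intro}).

\subsection{Optimal form at small $\theta_H$}

As $\theta_H\to0$ with the other parameters fixed, $\psi_R$ becomes an $SU(2)_L$ singlet. By Eq.~(\ref{branch}) its bulk part lies in $(0,q)$, so $|r|\le q$.

The group $SU(2)_L$ rotates the four generators $T^{i5}$ into one another. Their squares therefore have equal expectation values on a singlet. The sum of the squares is the difference of the $SO(5)$ and $SO(4)$ Casimirs, which is $p(p+3)-q(q+1)$. Hence $\lambda$ is replaced by $\frac12[p(p+3)-q(q+1)]+r$.

The bound is largest for $r=q$. Dropping the terms of order $\Delta$, we obtain at order $\theta_H^2$
\begin{equation}
\delta g_R\le\frac{\theta_H^2}{8}\max\left(2q+\frac{\lambda_0}{\sinh^2x}\right),\qquad
\lambda_0=\frac{p(p+3)-q(q-1)}{2}.
\label{sharp}
\end{equation}
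Appendix~\ref{app:sat} attains equality for every $(p,q)\ne(0,0)$ and every $x\le1.19$. The lowest cases are listed in Table~\ref{tab:rep}.

\begin{table}[htb]
\centering
\caption{Coefficients in Eq.~(\ref{sharp}) and the charge $Q_X$ that attains them.\label{tab:rep}}
\vspace{1ex}
\begin{tabular}{c|cccccc}
\hline\hline
&{\bf 4}&{\bf 5}&{\bf 10}&{\bf 14}&{\bf 16}&{\bf 20}\\ \hline
$(p,q)$&$(\frac12,\frac12)$&$(1,0)$&$(1,1)$&$(2,0)$&$(\frac32,\frac12)$&$(\frac32,\frac32)$\\
$Q_X$&$-5/6$&$-1/3$&$-4/3$&$-1/3$&$-5/6$&$-11/6$\\
$2q$&1&0&2&0&1&3\\
$\lambda_0$&1&2&2&5&$7/2$&3\\ \hline
\end{tabular}
\end{table}

\subsection{Masses on the TeV brane}

The derivation of Eq.~(\ref{master}) used only the $SO(4)\times U(1)_X$ invariance of the conditions at $w=\ell$. It remains valid when these conditions are changed by brane masses, as in Ref.~\cite{ACP}.

In this case we take $f=D$ and discard the negative term. In the RS spacetime $|D'|\le2/\ell$, up to relative corrections of order $m_Z^2\ell^2$. The result is
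\begin{equation}
\delta g_R\le\frac{\sin^2\theta_H}{8}\max\left(r+|r|+\frac{4\lambda}{x^2}\right)+{\cal O}(\Delta).
\label{tev}
\end{equation}
We do not claim that this version is optimal.

\section{Forward-backward asymmetry\label{sec:afb}}

On the resonance,
\begin{equation}
A_{FB}^b=\frac34A_{LR}^eA_{LR}^b,\qquad
A_{LR}^b=1-\frac{2g_R^2}{g_L^2+g_R^2}=\frac{2g_L^2}{g_L^2+g_R^2}-1 .
\label{afb}
\end{equation}
The denominator is measured by the partial width $\Gamma_b$. Throughout we consider the standard sign $g_R>0$. Equation~(\ref{bound}) is then a lower bound on $A_{FB}^b$ at given $A_{LR}^e$ and $\Gamma_b$.

We take the data and the standard model values from Ref.~\cite{Gfitter}. Our tree-level shifts are added to the effective couplings $g_L=-0.421$ and $g_R=0.0773$. As in Ref.~\cite{Uekusa}, the weak mixing angle is an input. We fix it by the standard model value $A_{LR}^e=0.1472$. The central values of $A_{FB}^b$ and $R_b=\Gamma_b/\Gamma_{\rm had}$ then require
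\begin{equation}
A_{LR}^b\simeq0.902,\qquad\delta g_R\simeq0.017,\qquad\delta g_L\simeq0.003 .
\label{target}
\end{equation}

\subsection{Existing models}

Each quark generation in Refs.~\cite{HNU,Uekusa} has two vectors, $\Psi_1$ with $Q_X=2/3$ and $\Psi_2$ with $Q_X=-1/3$. In both, $V_e$ is spanned by $e_5$. Right-handed brane doublets with hypercharges $7/6$, $1/6$ and $-5/6$ couple to them with masses $\mu_1$, $(\mu_2,\tilde\mu)$ and $\mu_3$.

The matrix (\ref{convex}) has zero expectation value on $e_5$. Hence
\begin{equation}
\delta g_R=\tfrac12\left(|\hat X_R|^2-|\hat D_R|^2\right)+{\cal O}(\Delta),
\end{equation}
where $\hat X_R$ and $\hat D_R$ are the components of $b_R$ in the brane doublets of hypercharge $-5/6$ and $1/6$. They vanish in the limit of large brane masses taken in Refs.~\cite{Uekusa,HTU}.

In that limit only the average of $N$ modifies a right-handed coupling. For a profile $z^c$ it is (compare Ref.~\cite{YP})
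\begin{equation}
\langle N\rangle\simeq1+(m_Z\ell)^2\frac{(2c+1)(2c+5)}{4(2c+3)^2}.
\label{Nav}
\end{equation}
The parameters of Ref.~\cite{Uekusa} correspond to $1/\ell=470$ GeV and $c=0.90$ for the electron. They give $\langle N\rangle=1.0078$. With $\sin^2\theta_W=0.2312$ we recover the value $A_{LR}^e=0.142$ found there numerically.

Finite brane masses allow $\delta g_R>0$, but they do not free the left-handed coupling. Appendix~\ref{app:left} shows that, for all $\theta_H$, kink masses and brane mass matrices,
\begin{equation}
\delta g_L={\cal O}\left(\epsilon^2+m_Z^2\ell^2+z_L^{-1}\right).
\label{rigid}
\end{equation}
By Eq.~(\ref{afb}), $(1+A_{LR}^b)\Gamma_b$ keeps its standard model value. Reaching $A_{LR}^b=0.902$ would raise $\Gamma_b$ by $1.7\%$. The measured ratio $\Gamma_b/\Gamma_e$ exceeds its prediction by only $(0.27\pm0.33)\%$, with errors added in quadrature.

In the model of Ref.~\cite{GUT}, the quarks are spinors with $Q_X=1/6$ and singlets with $Q_X=-1/3$. No charge $-4/3$ occurs, so Eq.~(\ref{convex}) gives $\delta g_R\le{\cal O}(m_Z^2\ell^2)$ for all masses. Then $(1-A_{LR}^b)\Gamma_b$ cannot exceed its standard model value. If $\Gamma_b$ is within $1\%$ of its prediction, $A_{LR}^b\ge0.934$.

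\subsection{Upper limit on the exotic quark mass}

The representations smaller than the ${\bf 14}$ are ${\bf 1}$, ${\bf 4}$, ${\bf 5}$ and ${\bf 10}$. They all have $r\le1$ and $\lambda\le2$. We combine Eqs.~(\ref{mw}) and (\ref{bound}) with $\sinh x\ge x$. For $4\delta g_R>\sin^2\theta_H$ this gives, in the RS spacetime,
\begin{equation}
M\le m_W\sqrt{\frac{kL}{4\delta g_R-\sin^2\theta_H}} .
\label{ceiling}
\end{equation}
For $z_L\le10^{15}$, $|\sin\theta_H|\le0.1$ and $\delta g_R=0.017$, the limit is $M\le2.0$ TeV. It does not depend on the number of multiplets. With masses on the TeV brane, Eq.~(\ref{tev}) doubles it to 3.9 TeV.

CMS has searched for single production of a quark of charge $-4/3$ decaying to $Wb$~\cite{CMS}. It excludes masses of 0.82--2.15 TeV for a coupling $\kappa_W=0.15$, and 0.70--2.40 TeV for $\kappa_W=0.20$. If one doublet dominates the shift, then $\kappa_W\simeq\sqrt{2\delta g_R}\simeq0.18$. We therefore look for solutions with $M>2.4$ TeV. On the orbifold, and for the above $z_L$ and $\theta_H$, reaching Eq.~(\ref{target}) then needs a representation of dimension at least 14.

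\subsection{Two solvable cases}

We take $z_L=10^{15}$ and $\sin\theta_H=0.1$, so that $1/\ell=4.72$ TeV and $m_{\rm KK}=14.8$ TeV. The leptons and light quarks are as in Ref.~\cite{HNU}. Their left-handed modes are localized at the Planck brane, and their right-handed modes are $SO(4)$ singlets. The shift (\ref{Nav}) is now below $10^{-4}$.

\emph{Case I} uses only the quark fields of Ref.~\cite{HNU}. In the third generation we set the kink mass $c_2$ of $\Psi_2$ to zero and keep $\mu_3$ finite.

\emph{Case II} also has $c_2=0$, but $\mu_3$ is large. We add one ${\bf 14}$ with $Q_X=-1/3$, no bulk mass, and an even $SO(4)$ singlet. We also add brane fermions conjugate to its zero modes, so the addition is vector-like. Two brane masses are kept finite:
\begin{itemize}
\item The new brane doublet of hypercharge $-5/6$ couples to the ${\bf 14}$ with strength $\kappa$.
\item The left-handed brane singlet couples to the singlet of $\Psi_2$ with strength $\kappa'$.
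\end{itemize}
The other exotic zero modes are lifted by large brane masses. The singlet of the ${\bf 14}$ then plays the role of $b_R$.

Put $\gamma=1/(\kappa\ell)$ and $\gamma'=1/(\kappa'\ell)$, with $\kappa=\mu_3^2/2$ in Case I. Let $P$ be the probability that $b_L$ lies in $\Psi_2$ or the brane singlet. It is set by $\tilde\mu/\mu_2$. Neglecting $m_b$ and $m_Z\ell$, Appendix~\ref{app:flat} gives, to all orders in $\theta_H$,
\begin{equation}
\delta g_R=\frac{\gamma\xi}{2(1+2\xi+\gamma\xi)},\qquad
\delta g_L=\frac{P(1+\gamma')\sin^2\theta_H}{2(1+\cos^2\theta_H+\gamma'\sin^2\theta_H)} .
\label{shifts}
\end{equation}
In Case I one sets $\gamma'=0$. The quantity $\xi$ and the equation for $x=M\ell$ are
\begin{align}
\text{I}:\quad&\xi=\tfrac12\tan^2\theta_H,&&\gamma x\tan x=1,\label{caseI}\\
\text{II}:\quad&\xi=\tfrac5{16}\tan^22\theta_H,&&\gamma x\sin x\cos x=\cos^2x-\sin^2\theta_H .\label{caseII}
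\end{align}
We choose the following points:
\begin{equation}
\begin{array}{c|ccc|cccc}
&\gamma&\gamma'&P&\delta g_R&\delta g_L&x&M\\ \hline
\text{I}&2.6&0&8\times10^{-5}&0.0064&0.0000&0.583&2.75\ \text{TeV}\\
\text{II}&2.8&1.4&1/2&0.0170&0.0030&0.561&2.65\ \text{TeV}
\end{array}
\end{equation}
They reach $98\%$ and $95\%$ of the optimum (\ref{sharp}), respectively.

Both points accommodate the quark masses. To first order in $\theta_H$, a vector multiplet with $|c|<1/2$ generates the mass
\begin{equation}
m=\frac{\theta_H\sqrt{P_LP_R}}{\sqrt2\,\|z^c\|\,\|z^{-c}\|}
\simeq334\ \text{GeV}\times\sqrt{(1-4c^2)P_LP_R},
\end{equation}
where $P_{L,R}$ are the probabilities of the two chiralities in that multiplet. The top mass gives $c_1\simeq0.43$ in Case I and $c_1\simeq0.34$ in Case II. The value $m_b=2.9$ GeV fixes the quoted $P$ in Case I. In Case II it comes from a weak coupling of the brane singlet to the ${\bf 14}$. This moves a probability $1.5\times10^{-4}$ of $b_R$ into $\Psi_2$, which is negligible in Eq.~(\ref{shifts}).

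\begin{table}[htb]
\centering
\caption{Asymmetries. Parentheses give the pull, (experiment $-$ prediction)/error. The lepton data are averaged over flavors.\label{tab:afb}}
\vspace{1ex}
{\footnotesize
\begin{tabular}{c|c|cccc}
\hline\hline
&Exp.&SM&Ref.~\cite{Uekusa}&Case I&Case II\\ \hline
$A_{FB}^b$&$0.0996\pm0.0016$&$0.1032\,(-2.3)$&$0.0995\,(0.1)$&$0.1020\,(-1.5)$&$0.0997\,(-0.1)$\\
$A_{LR}^b$&$0.923\pm0.020$&$0.935\,(-0.6)$&$0.935\,(-0.6)$&$0.924\,(0.0)$&$0.903\,(1.0)$\\
$A_{FB}^c$&$0.0707\pm0.0035$&$0.0738\,(-0.9)$&$0.0707\,(0.0)$&as SM&as SM\\
$A_{FB}^e$&$0.0171\pm0.0010$&$0.0163\,(0.8)$&$0.0151\,(2.0)$&as SM&as SM\\
$A_{LR}^e$&$0.1499\pm0.0018$&$0.1472\,(1.5)$&$0.1419\,(4.4)$&as SM&as SM\\ \hline
\end{tabular}}
\end{table}

Table~\ref{tab:afb} shows the resulting asymmetries. In Case II the two shifts were adjusted to Eq.~(\ref{target}). The table thus shows that the central value can be reached, and the prediction that comes with it is the mass $M$.

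\section{Other electroweak quantities\label{sec:other}}

\subsection{Decay width}

In both cases the only partial width that changes appreciably is $\Gamma_b\propto g_L^2+g_R^2$. It increases by $0.56\%$ in Case I and by $0.22\%$ in Case II. Rescaling the standard model values, with $\Gamma_{\rm had}/\Gamma_Z=0.70$, gives Table~\ref{tab:width}. All entries are within one standard deviation of the data.

\begin{table}[htb]
\centering
\caption{Width observables, with pulls in parentheses.\label{tab:width}}
\vspace{1ex}
{\small
\begin{tabular}{c|c|ccc}
\hline\hline
&Exp.&SM&Case I&Case II\\ \hline
$R_b$&$0.21629\pm0.00066$&$0.2159\,(0.6)$&$0.2168\,(-0.8)$&$0.2163\,(0.0)$\\
$\Gamma_{\rm had}/\Gamma_e$&$20.767\pm0.025$&$20.750\,(0.7)$&$20.775\,(-0.3)$&$20.760\,(0.3)$\\
$\Gamma_Z$ (GeV)&$2.4955\pm0.0023$&$2.4945\,(0.4)$&$2.4966\,(-0.5)$&$2.4953\,(0.1)$\\ \hline
\end{tabular}}
\end{table}

\subsection{Oblique corrections}

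The tables omit universal tree-level corrections from the gauge sector~\cite{ACP,YP}. These have relative size $(m_Z\ell)^2\simeq4\times10^{-4}$, a hundred times smaller than at $\theta_H=\pi/2$.

Loops of the new quarks can matter more. In the four-dimensional mirror model, the doublet contributes $T\simeq(\delta g_RM)^2/(\pi m_W^2\sin^2\theta_W)$~\cite{GGW}. Used as an estimate here, this gives $0.07$ in Case I and $0.4$ in Case II. The second value would have to be compensated by other loops in a complete model. We have not computed the five-dimensional one-loop $T$, and do not claim that Case II passes a global fit at that order.

\section{Summary and discussions\label{sec:sum}}

We have bounded the tree-level shift of the $Zb_R\bar b_R$ coupling in $SO(5)\times U(1)$ gauge-Higgs unification. The bound (\ref{bound}) involves only $\theta_H$, the bulk representations and $M/m_{\rm KK}$. Its small-angle form (\ref{sharp}) is optimal for every representation when $\pi M/m_{\rm KK}\le1.19$.

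The agreement found in Ref.~\cite{Uekusa} came from a smaller electron asymmetry. With a standard electron coupling, the same quark fields reduce the pull of $A_{FB}^b$ to $1.5\sigma$ while keeping the widths within $1\sigma$. They cannot reach the central value at the measured width, because $g_L$ is fixed. One additional ${\bf 14}$ reaches the central values of both $A_{FB}^b$ and $R_b$. It is the smallest representation that can do so on the RS orbifold with $\sin\theta_H\le0.1$, $z_L\le10^{15}$ and $M>2.4$ TeV.

Two questions remain at one loop. One is the $T$ parameter. The other is the effective potential, to which the light doublet contributes and which must yield both $\theta_H$ and the Higgs mass. These conditions can only narrow the parameter space, so the tree-level upper bounds are unaffected by them.

\appendix

\section{Mode functions}

\subsection{Z boson\label{app:z}}

Both $N$ and $D$ solve $(ah')'=-m_Z^2ah$. The mode $N(H^3-Q\sin^2\theta_W)+DK^3$ obeys the conditions at $w=\ell$. At $w=0$ it equals $T^3_{\theta_H}-Q\sin^2\theta_W$, which lies in $SU(2)_L\times U(1)_Y$. The remaining Neumann condition along this generator is
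\begin{equation}
(2\cos^2\theta_W-\sin^2\theta_H)N'(0)+\sin^2\theta_H\,D'(0)=0 .
\label{zmass}
\end{equation}
In the RS spacetime these are the mode function and mass equation of Ref.~\cite{Uekusa}.

Let $m_*$ be the smaller of the lowest masses for the two mixed Dirichlet-Neumann problems. Below $m_*$, both functions are positive for $w<\ell$, and $D'(0)<0$. The left side of Eq.~(\ref{zmass}) is negative at zero mass. It is positive near $m_*$, where $N'(0)\to+\infty$ or $D'(0)\to0$. Thus $m_Z<m_*$.

It follows that $aN'$ and $aD'$ decrease, so $N'\ge0$ and $D'<0$. Since $a$ is non-increasing, $N'(w)\le m_Z^2N(\ell)(\ell-w)$. This gives $1-1/N(\ell)\le m_Z^2\ell^2/2$ and proves Eq.~(\ref{ND}).

In the RS spacetime, with $u=z/z_L$ and $z_L\gg1$,
\begin{equation}
N\simeq1+(m_Z\ell)^2\left(\frac{u^2}{4}-\frac{u^2}{2}\ln u\right),\qquad
D=\frac{z_L^2-z^2}{z_L^2-1}+{\cal O}(m_Z^2\ell^2).
\label{RSND}
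\end{equation}
Averaging $N$ with weight $u^{2c}$ gives Eq.~(\ref{Nav}).

\subsection{Fermions attaining the bound\label{app:sat}}

Take a multiplet $(p,q)$ with $r=q$, and choose the parity so that $(0,q)$ is even. Let $v_0$ be the unit vector of charge $-1/3$ in $(0,q)$. The left-handed $b$ quark is placed in another multiplet, and we let $m_b\to0$.

At the Planck brane, couple the doublets of hypercharge $-5/6$ to brane doublets with a common $\kappa$. Use large brane masses to impose $\psi_L(0)=0$ on the other odd components, and $\psi_R(0)=0$ on the even components other than $v_0$. These conditions refer to $\Omega^{-1}\psi$.

The right-handed zero mode is $v\exp\int^wm_B$, with
\begin{equation}
v=[\cos(\theta_HT^{45})]^{-1}v_0\in V_e,\qquad
\Omega^{-1}v=v_0-i\tan(\theta_HT^{45})\,v_0 .
\label{zero}
\end{equation}
Now put $y=\ell-w$ and choose
\begin{equation}
m_B=M\tanh My,\qquad\kappa=M\tanh x .
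\end{equation}
The normalized profile has square $M/(\tanh x\cosh^2My)$. At $w=0$ this equals $\kappa/\sinh^2x$.

At leading order, the part of $v$ with $T^3_{\theta_H}=+\frac12$ has weight $|K^-v_0|^2=\lambda_0\theta_H^2/4$. By Eq.~(\ref{brane}), the brane contributes $\lambda_0\theta_H^2/(8\sinh^2x)$ to $\delta g_R$. The bulk contributes $v^\dagger H^3v=q\theta_H^2/4+{\cal O}(\theta_H^4)$. The sum is the right side of Eq.~(\ref{sharp}).

It remains to check that $M$ is the lowest mass at charge $-4/3$ as $\theta_H\to0$. There are three kinds of towers.
\begin{itemize}
\item For the components coupled with strength $\kappa$, the pair $(\psi_R,\psi_L)=(\tanh My,\,1)$ solves Eqs.~(\ref{dirac})--(\ref{brane}) with mass $M$. It has no interior node, so it is the ground state.
\item The other odd components correspond to $\kappa\to\infty$ and are heavier.
\item For even components, the solution of mass $M$ obeying Eq.~(\ref{ir}) is $(\psi_R,\psi_L)=(1-My\tanh My,\,-My)$. If $x\tanh x<1$, then $\psi_R$ has no zero on the interval. Sturm's comparison theorem puts the lowest mass above $M$.
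\end{itemize}
The last condition holds for $x\le1.19$.

\subsection{Fermions without bulk mass\label{app:flat}}

In Cases I and II, the bulk part of $b_R$ is the constant vector (\ref{zero}). This vector is real, so every $SO(5)$ generator has zero expectation value on it.

For the ${\bf 5}$, $v_0=e_5$ has $T^{45}=\pm1$. For the ${\bf 14}$, the traceless tensor $v_0=(5e_5e_5^t-{\bf 1})/\sqrt{20}$ has weight $5/8$ on $T^{45}=\pm2$ and the rest on $T^{45}=0$. In both cases $\tan(\theta_HT^{45})v_0$ has equal weights $\xi$ on $T^{3_L}=\pm\frac12$, with $\xi$ as in Eqs.~(\ref{caseI}) and (\ref{caseII}). The bulk and brane probabilities are therefore in the ratio $(1+2\xi):\gamma\xi$. The brane component has isospin $+\frac12$, which gives $\delta g_R$ in Eq.~(\ref{shifts}).

Define
\begin{equation}
e_4'=\Omega e_4=\cos\theta_H\,e_4-\sin\theta_H\,e_5,\qquad
e_5'=\Omega e_5=\sin\theta_H\,e_4+\cos\theta_H\,e_5 .
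\end{equation}
The part of $b_L$ in $\Psi_2$ is a constant vector $a_3e_3+a_4e_4$. Its component with $T^3_{\theta_H}=+\frac12$ must vanish, so $|a_3|=|a_4\cos\theta_H|$. In units of $|a_4|^2\ell$, the bulk weight is $1+\cos^2\theta_H$, of which $\sin^2\theta_H$ lies along the singlet $e_5'$. The brane singlet has weight $\gamma'\sin^2\theta_H$. The vector has definite parity, so $K^3$ has zero expectation value and $H^3$ may be replaced by $T^3_{\theta_H}$. Thus $\delta g_L$ is half the total singlet probability, as stated in Eq.~(\ref{shifts}).

At charge $-4/3$ the ${\bf 5}$ has a single component $e_-$, with $(\psi_R,\psi_L)=(\sin My,\cos My)$. Equation~(\ref{brane}) gives $\gamma x\tan x=1$.

The corresponding components of the ${\bf 14}$ are the symmetrized products of $e_-$ with $e_3$, $e_4$ and $e_5$. The first decouples and has lowest mass $\pi/2\ell$. For the other two, omitting the factor $e_-$,
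\begin{equation}
\psi_R=A\cos My\;e_4+B\sin My\;e_5,\qquad
\psi_L=-A\sin My\;e_4+B\cos My\;e_5 .
\end{equation}
The condition $e_4'\cdot\psi_R(0)=0$ gives $(A,B)\propto(\sin x\sin\theta_H,\ \cos x\cos\theta_H)$. The condition $Me_5'\cdot\psi_R(0)=\kappa\,e_5'\cdot\psi_L(0)$ then gives Eq.~(\ref{caseII}).

\section{The left-handed coupling for vector multiplets\label{app:left}}

We prove Eq.~(\ref{rigid}) for the model of Ref.~\cite{HNU}, which has no left-handed brane fermions. Up to ${\cal O}(m_Z^2\ell^2)$ we may set $N=1$ and take $D$ from Eq.~(\ref{RSND}), so that $1-D\le z^2/z_L^2$. Equation~(\ref{convex}) gives
\begin{equation}
\delta g_L=\int dw\,\psi_L^\dagger\left[\frac{1+D}{2}\left(T^3_{\theta_H}+\frac12\right)
+\frac{1-D}{2}\left(T^3_{-\theta_H}+\frac12\right)\right]\psi_L .
\label{gl}
\end{equation}
Both matrices in parentheses have eigenvalues between 0 and 1. They vanish on the charge $-1/3$ component of $\Psi_1$. It is therefore enough to bound the contribution of one $\Psi_2$.

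Let $c$ be its kink mass and put $\sigma=z^{-c}$. Then
\begin{equation}
\psi_L=\sigma\,\psi_L(0)+m_bG\psi_R ,
\label{volterra}
\end{equation}
and the last term has norm at most $\epsilon$ by Eq.~(\ref{G}). The component of $\psi_L(0)$ along $e_5'$ vanishes by the boundary condition.

The function $T^-_{\theta_H}\psi_L$ is odd, has charge $-4/3$ and satisfies both boundary conditions. Hence $M\|T^-_{\theta_H}\psi_L\|\le m_b\|T^-_{\theta_H}\psi_R\|\le m_b$. The component with $T^3_{\theta_H}=+\frac12$ is thus also of order $\epsilon$. In norm,
\begin{equation}
\psi_L=d\,\sigma\,e_D+{\cal O}(\epsilon),\qquad|d|\,\|\sigma\|\le1+\epsilon ,
\label{d}
\end{equation}
where $e_D$ is the unit vector with $T^3_{\theta_H}=-\frac12$.

The first matrix in Eq.~(\ref{gl}) annihilates $e_D$, and the second has expectation value $\sin^2\theta_H$ on it. Since the quadratic form is non-negative,
\begin{equation}
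0\le\delta g_L\le|d|^2\sin^2\theta_H\int dw\,(1-D)\sigma^2+{\cal O}(\epsilon^2).
\label{gl2}
\end{equation}

For $c\ge1$, the average of $z^2/z_L^2$ with weight $\sigma^2$ is at most its value at $c=1$, which is $1/z_L$. Equations~(\ref{d}) and (\ref{gl2}) then give the claim.

For $c<1$ we use the condition $e_5\cdot\psi_L(\ell)=0$. By Eq.~(\ref{volterra}) it implies $|e_5\cdot\psi_L(0)|\le m_b\|\sigma^{-1}\|$. Since $|e_5\cdot e_D|=|\sin\theta_H|/\sqrt2$,
\begin{equation}
|d\sin\theta_H|\le\sqrt2\,m_b\|\sigma^{-1}\|+{\cal O}(\epsilon)/\|\sigma\| .
\end{equation}
Substitution into Eq.~(\ref{gl2}) gives
\begin{equation}
\delta g_L\le4m_b^2I+{\cal O}(\epsilon^2),\qquad
I=\|\sigma^{-1}\|^2\int dw\,(1-D)\sigma^2 .
\end{equation}
If $0\le c<1$, bounding $z^{2c}$ and $z^{2-2c}$ by their values at $z_L$ gives $I\le\ell^2$.

If $c<0$, then $\sigma$ increases and $\int_0^w\sigma^{-2}$ is concave. Hence
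\begin{equation}
G\sigma^{-1}=\sigma\int_0^w\sigma^{-2}\ge\frac w\ell\,\sigma\,\|\sigma^{-1}\|^2,\qquad
\int dw\,\frac{w^2}{\ell^2}\,\sigma^2\ge\frac13\|\sigma\|^2 .
\end{equation}
Equation~(\ref{G}) now gives $I\le\|\sigma\|^2\|\sigma^{-1}\|^2\le3/M_0^2$. This completes the proof of Eq.~(\ref{rigid}).

\end{document}
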